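# Erdős–Ko–Rado theorems and chromatic numbers for flags of arbitrary type, and the Hermitian generator problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $q$ large in terms of $n$, we determine the largest cocliques of the Kneser graph on flags of $\mathbb F_q^n$ of arbitrary type, and prove a stability theorem. This includes chambers in odd dimension. We determine the chromatic number exactly for chambers in every dimension $n\ge4$ and for a wide range of other types, and asymptotically for all remaining types except point–hyperplane flags. The same method settles, for large $q$, the last open case of the Erdős–Ko–Rado problem for generators of classical polar spaces, namely $H(2d-1,q^2)$ with $d\ge5$ odd.

## 1. Introduction

Dimensions of subspaces are vector space dimensions, and $[j]=(q^j-1)/(q-1)$. Implied constants depend only on $n$, and **$q$ is always sufficiently large in terms of $n$**.

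Let $V=\mathbb F_q^n$ and $\emptyset\ne\Omega\subseteq\{1,\dots,n-1\}$. The vertices of the Kneser graph $qK_{n;\Omega}$ are the flags $U=(U_a)_{a\in\Omega}$ with $\dim U_a=a$. Two flags are adjacent if they are in general position, that is, $U_a\cap U'_b=0$ or $U_a+U'_b=V$ for all $a,b\in\Omega$. Flags of type $\{1,\dots,n-1\}$ are *chambers*, and adjacent chambers are *opposite*. The *density* of a set of flags is its size divided by the number of all flags. Put
$$k=\max_{a\in\Omega}\min(a,n-a),\qquad m=n-2k .$$
Call $\Omega$ *balanced* if it contains both $k$ and $n-k$.

### Previous results

- **Subspaces.** For $\Omega=\{k\}$ the independence number is due to Hsieh [19] and Frankl–Wilson [11]. The chromatic number was found in [6, 2, 4, 20], apart from some cases with $q\le4$.
- **The case $k=1$.** The graph is complete unless $\Omega=\{1,n-1\}$, where the largest cocliques are known [3]. Already for $n=3$, finding the chromatic number is equivalent to finding the incidence-free number of the plane [17].
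- **Two-element flags.** For $n=5$ and types $\{2,4\}$ and $\{2,3\}$, the largest cocliques were found in [5, 1], and the chromatic numbers by D'haeseleer, Metsch and Werner [9]. For type $\{k,k+1\}$ with $n=2k+1$, the largest cocliques were found by Metsch–Werner [24] for $k=3$ and by Heering [14] for all $k$. With [10], this gives the chromatic number for that type and large $q$.
- **Chambers.** For even $n$ the largest cocliques are known for large $q$ [8, 15]. For odd $n$ they were known only for $n\le5$ [13], and the general bound on their density was $1/(q^{n/2}+1)$ [8]. To our knowledge the chromatic number was known only for $n=4$ [23, 16].
- **Polar spaces.** Pepe, Storme and Vanhove [25] determined the largest intersecting families of generators except in $H(2d-1,q^2)$ with $d\ge5$ odd. There Metsch's upper bound [22] exceeds the best example by a factor of about $q$, so the order of magnitude was unknown. The classification for chambers in [7] excludes $H(2d-1,q^2)$.

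### New results

Assume $k\ge2$. If $k\in\Omega$, the *star* of a point $P$ is the coclique $\{U:P\subseteq U_k\}$. If $n-k\in\Omega$, the *dual star* of a hyperplane $H$ is the coclique $\{U:U_{n-k}\subseteq H\}$. Both have density $\sigma=[k]/[n]$.

Suppose $\Omega$ is balanced and $m\ge1$. For a flag with $P\subseteq U_{n-k}$ and $P\not\subseteq U_k$, let $\rho_P(U)$ be its image in $V/P$. It has type
$$\Omega'=\{a\in\Omega:a\le k\}\cup\{b-1:b\in\Omega,\ b\ge n-k\},$$
which is balanced with the same $k$.

**Theorem 1.** *Let $k\ge2$.*

*(a) A maximal coclique of $qK_{n;\Omega}$ that contains no star and no dual star has density $O(\sigma/q)$.*

*(b) If $\Omega$ is unbalanced or $m=0$, then the stars and dual stars are maximal cocliques. They are exactly the largest cocliques.*

*(c) Otherwise, the maximal cocliques containing the star of $P$ are the unions of this star with $\rho_P^{-1}(C')$, where $C'$ is a maximal coclique of $qK_{n-1;\Omega'}$. The largest cocliques are obtained by taking $C'$ largest, or by the dual construction. Their density $\delta_n$ is given by*
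$$\delta_{2k}=\frac1{q^k+1},\qquad \delta_n=\frac{[k]+q^k[n-2k]\,\delta_{n-1}}{[n]} .$$

For example, the independence number for chambers of $\mathbb F_q^{2k+1}$ is
$$[1][2]\cdots[2k]\Big([k]+\frac{q^k}{q^k+1}\Big).$$

**Theorem 2.** *Let $k\ge2$, and let $\chi$ be the chromatic number of $qK_{n;\Omega}$.*

*(a) If $\Omega$ is unbalanced, then $\chi=[n-k+1]$.*

*(b) If $m=0$, then $\chi=q^k+q^{k-1}$.*

*(c) If $\Omega$ is balanced and $m\ge1$, then*
$$[n-k+1]-O(q^{m+1})\le\chi\le[n-k+1]-q^m .$$
*The upper bound is attained whenever $2m\le k$.*

So for $k\ge2$ the chamber graph has chromatic number $q^k+q^{k-1}$ if $n=2k$, and $[k+2]-q$ if $n=2k+1$. For balanced types with $2m>k$ we determine $\chi$ only up to a factor $1+O(q^{1-k})$.

Now consider the Hermitian polar space $H(2d-1,q^2)$. Its chambers are the flags $U_1\subset\dots\subset U_d$ of totally isotropic subspaces, and $U_d$ is a *generator*. Two chambers are opposite if $U_i^\perp\cap U'_i=0$ for all $i$. For a point $P$ and a generator $G$ of the polar space, the following are sets of pairwise non-opposite chambers:
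$$\mathcal P(P)=\{U:P\subseteq U_d\},\quad \mathcal G(G)=\{U:U_1\subseteq G\},\quad \mathcal B(G)=\{U:\dim(U_d\cap G)>d/2\}.$$

**Theorem 3.** *Let $d\ge3$, and let $q$ be large in terms of $d$.*

*(a) For $d\ge4$, a family of pairwise intersecting generators has at most $\prod_{i=1}^{d-1}(q^{2i-1}+1)$ members. Equality holds only for the family of all generators on a point.*

*(b) For $d\ge4$, the largest sets of pairwise non-opposite chambers are the sets $\mathcal P(P)$ and $\mathcal G(G)$, of density $1/(q^{2d-1}+1)$. Every other maximal set has density $O(q^{-2d})$, except for the sets $\mathcal B(G)$ when $d=5$. For $d=3$ the largest sets are the sets $\mathcal B(G)$.*

**Method.** A maximal coclique is the set of rational points of an algebraic set of bounded complexity, so only components of large dimension matter. We classify these by degenerating them to Schubert varieties. The use of Borel's fixed point theorem in place of shifting follows Woodroofe [26], who applied it to subspaces of exterior algebras. For Theorem 2(c) we follow the plan of [9]: find a subspace containing many centres of stars, and count flags through its remaining points.

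## 2. Algebraic tools

Let $K=\overline{\mathbb F}_q$. Let $\mathrm{Fl}$ be the variety of flags of type $\Omega$ in $K^n$, embedded by the Plücker and Segre maps. Adjacency and cocliques are defined over $K$ as before. "Bounded" means bounded in terms of $n$, and subvarieties are closed.

We use two standard consequences of Bézout's inequality [18] in a projective space of bounded dimension.

- The common zero set of any collection of forms of bounded degree has a bounded number of components, each of bounded degree. The same holds for the intersection of two varieties of bounded degree.
- A variety of bounded degree and dimension $e$ has $O(q^e)$ points over $\mathbb F_q$, whether or not it is defined over $\mathbb F_q$.

In particular, the rational flags in a subvariety of $\mathrm{Fl}$ of bounded degree and codimension $c$ have density $O(q^{-c})$.

**Lemma 4.** *Every coclique $C\subseteq\mathrm{Fl}$ lies in a closed coclique $\widehat C$ whose irreducible components are bounded in number and degree.*

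*Proof.* Let $C^\circ$ be the set of flags adjacent to no member of $C$. From $C\subseteq C^\circ$ we get $C\subseteq C^{\circ\circ}\subseteq C^\circ=C^{\circ\circ\circ}$. So $\widehat C=C^{\circ\circ}$ is a coclique containing $C$.

For fixed $U'$, the failure of general position for $U_a$ and $U'_b$ is a linear condition on the Plücker coordinates of $U_a$. Taking products over the pairs $(a,b)$ shows that $\{U'\}^\circ$ is cut out in $\mathrm{Fl}$ by forms of degree at most $n^2$. So is any intersection of such sets, in particular $\widehat C$. ∎

Let $E_j=\langle e_1,\dots,e_j\rangle$. Schubert varieties are taken with respect to this flag. Their classes form a basis of the Chow group of $\mathrm{Fl}$, on which rational and numerical equivalence agree. The class of an irreducible subvariety $Y$ is a nonnegative combination of Schubert classes of dimension $\dim Y$. We call the Schubert varieties with positive coefficient the *constituents* of $Y$.

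We need the part of Kleiman's theorem that holds in every characteristic, together with the positivity of proper intersections [21, 12].

> **(K)** Let $Y,T$ be irreducible and let $g\in GL_n(K)$ be general. Then $Y\cap gT$ is empty or has pure expected dimension, and $[Y][T]$ is a positive combination of the classes of its components. In particular, if $T$ misses every constituent of $Y$, then $gT$ misses $Y$.

**Lemma 5.** *Let $D\subseteq\mathrm{Fl}\times\mathrm{Fl}$ be closed and $GL_n$-invariant. Let $Y$ be irreducible with $Y\times Y\subseteq D$. Then $X\times X'\subseteq D$ for any constituents $X,X'$ of $Y$, equal or not.*

*Proof.* In the Hilbert scheme of $\mathrm{Fl}$, let $O$ be the closure of the orbit of $Y$ under the upper triangular group. By Borel's fixed point theorem, $O$ contains a fixed point $Y_0$. Its support is a union of Schubert varieties. By flatness it has the same class as $Y$, so it contains every constituent of $Y$.

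Let $\mathcal Y\to O$ be the universal family. The map $\mathcal Y\times_O\mathcal Y\to O$ is flat, hence open, so the part over the orbit is dense. That part maps into $D$. Hence $Y_0\times Y_0\subseteq D$. ∎

The next lemma goes back to B. Segre. We include a proof valid in every characteristic.

**Lemma 6.** *Let $Y$ be an irreducible variety of $a$-subspaces whose union, as an affine cone, has dimension at most $s$. Then $\dim Y\le a(s-a)$. If equality holds and $a\ge2$, then $Y$ consists of all $a$-subspaces of an $s$-space.*

*Proof.* The union $Z$ is closed and irreducible, and we may assume $\dim Z=s$. Let $z\ne0$ be a smooth point of $Z$, with tangent space $T$. The members of $Y$ through $z$ form a family of dimension at least $\dim Y+a-s$, and they all lie in $T$. Hence $\dim Y+a-s\le(a-1)(s-a)$, which is the inequality.

In case of equality, every $a$-subspace of $T$ through $z$ belongs to $Y$. For $a\ge2$ these cover $T$, so $Z=T$. Comparing dimensions finishes the proof. ∎

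For $a\le b$, let $\mathrm{Fl}(a,b)$ be the variety of pairs $A\subseteq B$ of dimensions $a$ and $b$. Its Schubert varieties $X_\omega$ are indexed by the words $\omega$ with $a$ ones, $b-a$ twos and $n-b$ threes. Let $I_\omega(j)$ be the number of ones, and $J_\omega(j)$ the number of ones and twos, among the first $j$ letters. Then $X_\omega$ is given by
$$\dim(A\cap E_j)\ge I_\omega(j),\qquad \dim(B\cap E_j)\ge J_\omega(j)\qquad(1\le j\le n).$$
Its projections to the two Grassmannians are given by the respective conditions. Its codimension is $N_{12}+N_{13}+N_{23}$, where $N_{xy}$ counts the pairs of positions in which a letter $x$ precedes a letter $y$.

**Lemma 7.** *If $A\cap B'\ne0$ for all $(A,B)\in X_\omega$ and $(A',B')\in X_{\omega'}$, then $I_\omega(j)+J_{\omega'}(j)>j$ for some $j$.*

*Proof.* Suppose not. List the positions of the ones of $\omega$ together with the positions of the ones and twos of $\omega'$, with multiplicity, as $c_1\le\dots\le c_{a+b}$. Then $c_i\ge i$ for all $i$. Let $A$ be spanned by the $e_i$ for which $c_i$ comes from $\omega$, and $B'$ by the other $e_i$ with $i\le a+b$. These subspaces satisfy the Schubert conditions and meet trivially, a contradiction. ∎

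## 3. Proof of Theorem 1

**Proposition 8.** *Let $a\le b$ and $a+b\le n$. Let $Y\subseteq\mathrm{Fl}(a,b)$ be irreducible, with $A\cap B'\ne0$ for all $(A,B),(A',B')\in Y$. Then $\operatorname{codim}Y\ge n-a$. If equality holds and $a\ge2$, then either $Y=\{P\subseteq A\}$ for a point $P$, or $a+b=n$ and $Y=\{B\subseteq H\}$ for a hyperplane $H$.*

*Proof.* Let $X_\omega$ be a constituent, and put $c=n-b\ge a$. By Lemmas 5 and 7, some initial segment of $\omega$ has $x$ ones, $y$ twos and $z$ threes with $z<x$. Count only the pairs with exactly one position in this segment:
$$\begin{aligned}\operatorname{codim}Y&\ge x(b-a-y)+(x+y)(c-z)\\&\ge x(c-x+1)+x(b-a-y)+y(c-x+1)\\&\ge c+(b-a-y)+y=n-a .\end{aligned}$$

Suppose equality holds and $a\ge2$. Then $x=1$ or $x=c$.

- If $x=1$, then $y=z=0$, so $X_\omega=\{E_1\subseteq A\}$.
- If $x=c$, then $a=c$ and $y=b-a$. So $\omega$ ends in a three, and $X_\omega=\{B\subseteq E_{n-1}\}$.

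By Lemma 5 these cannot both be constituents, since $\langle e_1,\dots,e_{a-1},e_n\rangle$ meets $\langle e_a,\dots,e_{n-1}\rangle$ trivially.

In the first case, (K) shows that a general hyperplane contains none of the spaces $A$. Their annihilators form a family of $(n-a)$-spaces of dimension at least $(n-a)(a-1)$, whose union has dimension at most $n-1$. By Lemma 6 they lie in a hyperplane, so all $A$ contain a common point.

In the second case a general point lies in no $B$, and Lemma 6 shows in the same way that all $B$ lie in a hyperplane. In both cases, comparing dimensions identifies $Y$. ∎

**Part (a).** Let $C$ be a maximal coclique over $\mathbb F_q$. The components of $\widehat C$ of codimension greater than $n-k$ contribute density $O(\sigma/q)$.

Let $Y$ be a component of codimension at most $n-k$. Since $Y\times Y$ is irreducible, there is a single pair $a\le b$ in $\Omega$ such that $U_a,U'_b$ fail to be in general position for all $U,U'\in Y$. After dualizing if necessary, $a+b\le n$, and then $a\le k$. Apply Proposition 8 to the image of $Y$ in $\mathrm{Fl}(a,b)$. It gives $a=k$, and shows that $Y$ is a star or a dual star over $K$. Say it is the star of $P$.

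If $P$ is rational, then $C$ contains the star of $P$ by maximality. Otherwise, for each rational flag in $Y$, the space $U_k$ contains the line spanned by $P$ and its Frobenius conjugate. These flags have density $O(q^{-2(n-k)})$. This proves (a).

**Parts (b) and (c).** Let $a$ be the largest element of $\Omega$ with $a\le n-k$. We claim that a flag $U$ with $P\not\subseteq U_a$ has a neighbour in the star of $P$. Extend $U$ to a chamber with $P\not\subseteq U_{n-k}$, and choose a complement of $U_{n-k}$ through $P$. This complement extends to an opposite chamber, which proves the claim.

Under the hypothesis of (b), if stars exist then $a=k$, so they are maximal. The dual statement holds too, and (b) follows from (a).

In case (c), every flag of a coclique containing the star of $P$ satisfies $P\subseteq U_{n-k}$. Conversely, such a flag has no neighbour in the star.

For a balanced type, adjacency is decided by the pairs of dimensions $a\le k$ and $b\ge n-k$, because general position for the pair $(k,n-k)$ implies it for all other pairs not of this form. For flags in the domain of $\rho_P$ we have $P\not\subseteq U_a$ and $P\subseteq U'_b$. So passing to $V/P$ preserves both $\dim(U_a\cap U'_b)$ and $\operatorname{codim}(U_a+U'_b)$. Hence $U,U'$ are adjacent if and only if $\rho_P(U),\rho_P(U')$ are.

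The map $\rho_P$ is onto, with fibres of equal size, and its domain has density $q^k[n-2k]/[n]$. Together with (a) and induction on $n$, this proves (c). ∎

We call the cocliques in (a) *small*. We call $\rho_P^{-1}(C')$, or its dual version, the *tail* of the coclique. Since $\delta_{n-1}=O(q^{k-n+1})$, **a tail has density $O(q^{1-n})$**.

## 4. Proof of Theorem 2

We extend all colour classes to maximal cocliques, so that a colouring becomes a covering. Put $r=n-k+1=m+k+1$. Then $\sigma=(1+O(1/q))q^{1-r}$. We use two elementary facts about a uniformly random $j$-subspace of an $N$-space and a fixed set $X$ of points.

**(G)** The subspace misses $X$ with probability at least $(1-1/q)^{j-1}\big(1-|X|/[N-j+1]\big)$.

To see this, assume $|X|\le[N-j+1]$ and build the subspace one dimension at a time. If the current $i$-space misses $X$, the next one does so with probability at least $1-|X|/[N-i]$. A bound of this kind is used in [2].

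**(V)** The number of points of $X$ in the subspace has variance at most its mean.

This holds because the events for two distinct points are negatively correlated. The dual statement holds for hyperplanes.

### 4.1 Unbalanced types

By duality assume $k\in\Omega$. The stars of the points of an $r$-space cover all flags.

Consider a covering by at most $[r]$ classes, which includes exactly $[r]-\varepsilon$ distinct stars. By (G) these leave density at least $(1-o(1))\varepsilon\sigma$ uncovered. There are at most $\varepsilon$ small classes, and they cover density $O(\varepsilon\sigma/q)$. Hence $\varepsilon=0$, which proves (a).

### 4.2 The case $n=2k$

The upper bound is from [6]. Take $T\subset S$ of dimensions $k$ and $k+1$. Use the stars of the $q^k$ points of $S\setminus T$, and the dual stars of the $q^{k-1}$ hyperplanes that contain $T$ but not $S$.

Suppose a covering has at most $q^k+q^{k-1}$ classes. Let it use the stars of a set $X$ of $\xi q^{k-1}$ points and the dual stars of a set $Z$ of $\zeta q^{k-1}$ hyperplanes. Put $\eta=q+1-\xi-\zeta\ge0$. The small classes cover density $O(\eta/q^2)$. We show that $\eta=0$.

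The numbers $\xi+\eta/2$ and $\zeta+\eta/2$ have an integer sum. By duality we may assume that the second has fractional part at most $1/2$. Put $J=\lfloor\zeta+\eta/2\rfloor+1$, so that $J\ge\zeta+\eta/2+1/2$.

Let $T$ be a random $(k-1)$-space. Call it *free* if it misses $X$, and let $j$ be the number of hyperplanes of $Z$ containing it. Then $\Pr(T\text{ is not free})\le\xi/q^2$ and $\mathbb Ej\le\zeta$. Since $\xi\zeta\le(q+1)^2/4$,
$$\mathbb E(j\mid T\text{ free})\le\frac{\zeta}{1-\xi/q^2}\le\zeta+\frac3{10}.$$

There are $[k+1]$ $k$-spaces on a free $T$. At most $[k-1]+jq^{k-1}$ of them lie in a hyperplane of $Z$, and at most $|X|$ of them meet $X$. So the number of uncovered ones is at least
$$q^{k-1}\max(0,\zeta+\eta-j)\ \ge\ q^{k-1}\min(1,\eta/2)\,(J-j).$$
Here we used that $\zeta+\eta\ge J-1+\eta/2$ and that $j$ is an integer.

The conditional mean of the right side is at least $q^{k-1}\min(1,\eta/2)(\eta/2+1/5)\ge q^{k-1}\eta/10$. Thus the stars and dual stars leave density at least $(1-o(1))\eta/(10q)$ uncovered. This forces $\eta=0$ and proves (b).

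### 4.3 Balanced types: the colouring

Let $m\ge1$. The following construction extends the one for $m=1$ in [9, 10]. Take an $r$-space $S=\langle e\rangle\oplus E\oplus F$ with $\dim E=m$ and $\dim F=k$, and put $W=\{\langle e+y\rangle:y\in E\}$. Fix $0\ne y_0\in E$, and fix one spanning vector $v$ for each point of $F$.

To each point $P\in S\setminus W$ assign a line $\ell(P)$ through $P$:

- If $P=\langle y\rangle\subseteq E$, let $\ell(P)=\langle e,y\rangle$.
- If $P=\langle v+\lambda e+y\rangle$ with $y\in E\setminus\langle y_0\rangle$, join $P$ to $\langle e+y\rangle$.
- If $P=\langle v+\lambda e+y\rangle$ with $y\in\langle y_0\rangle$, join $P$ to $\langle e+\lambda y_0\rangle$.

For each such $P$, use the coclique of Theorem 1(c) in which $C'$ is the star of $\ell(P)/P$. This gives $[r]-q^m$ cocliques.

For $Q=\langle e+y\rangle\in W$, put $\ell_Q=\langle e,y\rangle$ if $y\notin\langle y_0\rangle$, and $\ell_Q=\langle e,y_0\rangle$ otherwise. The first rule produces $\ell_Q$. The other two rules produce the other $q$ lines through $Q$ in each plane $\ell_Q+\langle v\rangle$. So every line through $Q$ in the $(k+2)$-space $\ell_Q+F$ is some $\ell(P)$.

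Every $U_k$ meets $S$. If it contains a point of $S\setminus W$, the flag is covered. Otherwise it contains some $Q\in W$. Then $U_{n-k}\cap(\ell_Q+F)$ contains a line $\ell(P)$ through $Q$, and the flag lies in the coclique of $P$.

### 4.4 Balanced types: rough structure

Consider a covering by at most $[r]$ classes. In each class that is not small, select one star or dual star. Let $X$ and $Z$ be the resulting sets of points and hyperplanes. By duality assume $|Z|\le|X|$.

Put $\varepsilon=[r]-|X|$, and let $\phi$ be the probability that $U_k$ misses $X$. By (G), $\varepsilon\sigma=O(\phi)$. Both $|Z|$ and the number of small classes are at most $\varepsilon$.

**Step 1: $\phi=O(q^{1-k})$.** Put
$$g(U_k)=\sum_{H\in Z}\Pr(U_{n-k}\subseteq H\mid U_k)=\frac{[k]}{[n-k]}\,\#\{H\in Z:U_k\subseteq H\}.$$
Then $\mathbb Eg=|Z|\sigma\le\frac12+o(1)$. By (V), $\operatorname{Var}g\le q^{-m}|Z|\sigma=O(\phi/q)$. By Cauchy–Schwarz, the flags in which $U_k$ misses $X$ and which lie in a selected dual star have density at most
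$$\phi\,\mathbb Eg+\sqrt{\phi\operatorname{Var}g}\le(\tfrac12+o(1))\phi .$$
The small classes cover density $O(\phi/q)$. The tails together cover density $O(q^{r-1}q^{1-n})=O(q^{1-k})$. The claim follows.

Consequently $\varepsilon=O(q^{m+1})$. This proves the general lower bound in (c).

**Step 2: some $r$-space $S$ contains at least $cq^{r-1}$ points of $X$,** where $c>0$ depends only on $n$.

Let $N$ be the number of points of $X$ in $U_k$. Then
$$\sum_{P\in X}\sigma\Pr(N\ge2\mid P\subseteq U_k)=\mathbb E(N1_{N\ge2})\le2(\mathbb EN-1+\phi)=O(1/q).$$
So for at least half of the points $P\in X$ the conditional probability is $O(1/q)$.

Let $d_P$ be the number of lines joining $P$ to other points of $X$. By (V) in $V/P$ and the second moment inequality, the conditional probability is at least $\lambda/(1+\lambda)$, where $\lambda=d_P[k-1]/[n-1]$. Hence $d_P=O(q^{r-2})$ for these points.

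There are more than $[r-2]$ such points, so we can choose independent ones $P_1,\dots,P_{r-1}$. Put $T_i=P_1+\dots+P_i$. Let $x$ be a uniformly random point of $X\setminus T_{r-1}$, and let $\mathsf H$ denote entropy. Then $\mathsf H(x)=(r-1)\log q+O(1)$.

The random subspaces $T_i+x$ and $P_{i+1}+x$ intersect in $x$, and each of them determines $T_{i+1}+x$. By submodularity of entropy,
$$\mathsf H(T_{i+1}+x)\le\mathsf H(T_i+x)+\mathsf H(P_{i+1}+x)-\mathsf H(x)\le\mathsf H(T_i+x)-\log q+O(1).$$
So $\mathsf H(T_{r-1}+x)=O(1)$. Hence some value $S$ of $T_{r-1}+x$ has probability bounded away from zero, as required.

**Step 3: the set $W$ of points of $S$ outside $X$ has size $w=O(q^{m+1})$.**

For $Q\in W$, let $\mu_Q$ be the uniform distribution on the flags with $U_k\cap S=Q$. These events are disjoint, and each has density $(1+o(1))\sigma$. Under $\mu_Q$, a given point outside $S$ lies in $U_k$ with probability
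$$\frac{[k]-1}{[n]-[r]}=q^{1-r}.\tag{1}$$
By Step 2, $|X\setminus S|\le(1-c+o(1))q^{r-1}$. Therefore $\phi\ge(c-o(1))w\sigma$, and Step 1 gives the claim.

### 4.5 Balanced types: the exact count

Assume $2m\le k$. For each $P\in S\setminus W$, fix one class $C_P$ whose selected star is that of $P$. Let $t$ be the number of *other* classes. The covering has $[r]-w+t$ classes. Suppose for a contradiction that this is less than $[r]-q^m$, that is,
$$u:=w-q^m\ge t+1 .$$

Define the *weight* of a set of flags by $\nu=[k+1]\sum_{Q\in W}\mu_Q$. The weight of a set is at most $O(q^n)$ times its density. Stars of points of $S\setminus W$ have weight zero.

**The other classes.** A small class has weight $O(q^{k-1})$, and a tail has weight $O(q)$. By (1), the star of a point outside $S$ has weight $O(q)$.

The dual star of $H$ has $\mu_Q$-measure $O(q^{k+1-n})$, and this measure is zero unless $Q\subseteq H$ and $S\not\subseteq H$. So its weight is $O(q^{1-m}|W\cap H|)=O(q^2)$.

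Thus each other class has weight $O(q^{k-1})$, apart from the dual stars when $k=2$.

**The tails of the classes $C_P$.** Under $\mu_Q$ we have $V/U_k\cong S/Q$. So $U_{n-k}\cap S$ is a uniformly random $(m+1)$-subspace of $S$ through $Q$, independent of $U_k$. It contains $P$ with probability $[m]/[m+k]$. Given this, $\rho_P(U)$ is uniform among the flags of $V/P$ whose $k$-space meets $S/P$ exactly in $(P+Q)/P$. Call this distribution $\bar\mu_{P+Q}$.

Let $L_P$ be the largest number of points of $W$ on a line through $P$. For different lines through $P$ the conditioning events in $V/P$ are disjoint, and each has density $(1+o(1))q^{2-r}$. So for any set $\mathcal A$ of flags of $V/P$,
$$\nu(\rho_P^{-1}\mathcal A)=\frac{[k+1][m]}{[m+k]}\sum_{Q\in W}\bar\mu_{P+Q}(\mathcal A)=O\big(L_P\,q^{r-2}\operatorname{density}(\mathcal A)\big).\tag{2}$$

Write the tail of $C_P$ as $\rho_P^{-1}(C'_P)$. If $m\ge2$, then $C'_P$ may itself have a tail, whose preimage we call a *secondary tail*. By (2) it has weight $O(L_Pq^{1-k})$. Counting pairs of points of $W$ gives $\sum_PL_P\le[r]+qw^2$. Since $k\ge m+2$ when $m\ge2$, the secondary tails have total weight $O(q^{k-1}+w^2/q)$.

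Let $\nu_P$ be the weight of the rest of the tail of $C_P$. By Theorem 1, it comes from one of the following four kinds of set in $V/P$.

- **(α) A small coclique.** Then $\nu_P=O(L_P/q)$ by (2).
- **(β) The star of $\ell/P$ with $\ell\not\subseteq S$.** Then $\nu_P=O(wq^{2-r})$, by (1) applied in $V/P$.
- **(γ) The dual star of $H/P$.** Then $\nu_P=O(wq^{3-r})$, and $\nu_P=0$ if $S\subseteq H$.
- **(δ) The star of $\ell/P$ with $\ell\subseteq S$.** We call such a line $\ell$ *chosen*.

**The main inequality.** Let $c_Q$ be the number of chosen lines through $Q$. A flag with $U_k\cap S=Q$ lies in a set of kind (δ) only if $U_{n-k}$ contains a chosen line through $Q$. Put $\theta=(1-1/q)^{m-1}$. By (G) in $S/Q$, the sets of kind (δ) leave weight at least $\theta\sum_{Q\in W}([k+1]-c_Q)$ uncovered.

Write $x^+=\max(x,0)$ and put
$$\Lambda=\sum_{\ell\text{ chosen}}(|\ell\cap W|-1)^+ .$$
Counting pairs of points of $W$ gives $\Lambda\le w^2/2$. With Cauchy–Schwarz it also gives $\Lambda\le w\sqrt{[r]}$.

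If $b$ points are of kinds (α), (β), (γ), then $\sum_Qc_Q\le[r]-w-b+\Lambda$. Since $[r]=q^m[k+1]+[m]$, we obtain
$$u[k+1]+w-[m]\ \le\ \Lambda+\sum_{P\text{ of kind }\alpha,\beta,\gamma}\Big(\frac{\nu_P}\theta-1\Big)+\frac R\theta ,\tag{3}$$
where $R$ is the weight of the union of the other classes and the secondary tails.

A term of kind (α) in (3) is $O(1)$. It is positive only if $L_P\ge c'q$, for a constant $c'>0$. Only $O(w^2/q^2)$ lines contain that many points of $W$. So kind (α) contributes at most $O(w^2/q)$.

**The case $k\ge3$.** Here $k\ge m+2$, so $w=O(q^{k-1})$ and
$$w^2=q^{2m}+u(w+q^m)\le q^k+O(uq^{k-1}).$$
A term of kind (β) or (γ) is positive only if $w$ is at least a positive constant times $q^{r-3}\ge q^{m+1}$. In that case $w\le2u$, and these terms sum to at most $O(wq^2)=O(uq^{k-1})$. Also $R=O(uq^{k-1})$. So (3) gives
$$uq^k\le\tfrac12q^k+O(uq^{k-1}),$$
a contradiction.

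**The case $k=2$.** Now $m=1$, $\theta=1$, $\dim S=4$, and there are no secondary tails. For kind (γ) with $S\not\subseteq H$, let $\pi_P=H\cap S$, a plane through $P$. In $V/P$, each point of $\pi_P/P$ lies on $q^2$ lines not in $S/P$, and $q$ of these lie in $H/P$. So (2) gives exactly
$$\nu_P=|W\cap\pi_P|/q .$$

We first show that $w=O(q)$. Suppose the planes $\pi$ of $S$ are given multiplicities $0\le a_\pi\le A$ with sum at most $B$. By (V) and Cauchy–Schwarz,
$$\sum_\pi a_\pi|W\cap\pi|\le Bw/q+O\big(q\sqrt{ABw}\big).$$
Apply this to the planes $\pi_P$, with $A=[3]$ and $B=[4]$. Apply it also to the planes $H\cap S$ for $H\in Z$ with $S\not\subseteq H$, with $A=q$ and $B=w$. Using $w=O(q^2)$ and $\Lambda\le w\sqrt{[4]}$, inequality (3) gives
$$(w-q)q^2=O\big(wq^{3/2}+q^{5/2}\sqrt w\big).$$
Hence $w=O(q)$.

It follows that $R=O(tq)$, that the terms of kind (β) are negative, and that $\Lambda\le q^2/2+O(uq)$.

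Let $L\le q+1$ be the largest number of collinear points of $W$. Distinct planes satisfy $|W\cap\pi|+|W\cap\pi'|\le w+L$. So all planes but at most one satisfy
$$|W\cap\pi|-q\le f:=\lfloor(u+L-q)/2\rfloor^+ .$$
The exceptional plane is $\pi_P$ for at most $[3]$ points $P$. Hence kind (γ) contributes at most $fq^2+O(uq)$, and (3) gives
$$u\le\tfrac12+f+O(u/q).$$
This is false if $u\ge2$, because then $\frac12+\lfloor\frac{u+1}2\rfloor\le\frac56u$. It is also false if $u=1$ and $L\le q$, because then $f=0$.

In the remaining case $u=1$, $t=0$, and $W$ is a line. Then $R=\Lambda=0$ and $L_P=1$ for all $P$. The terms of kinds (α) and (β) are negative, and each term of kind (γ) is at most $1/q$. There are $q^3+q^2$ points in $S\setminus W$, so (3) gives $q^2+2q+1\le q^2+q$. This contradiction proves Theorem 2. ∎

## 5. Proof of Theorem 3

Let $n=2d$. For subspaces $L\subseteq E$ of $K^n$, write $[L,E]$ for the variety of $d$-spaces between $L$ and $E$.

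### 5.1 Two rigidity lemmas

**Lemma 9.** *Let $d\ge3$. Let $Y$ be an irreducible variety of $d$-spaces whose only constituent is $[E_1,E_{n-1}]$. Then $Y=[P,H]$ for a point $P$ and a hyperplane $H$.*

*Proof.* We have $\dim Y=(d-1)^2$. By (K), the union $Z$ of the members has dimension $s\le2d-1$, and a general hyperplane $H_0$ contains no member. Choose a nonzero smooth point $z$ of $Z$ in $H_0$, and let $T$ be its tangent space.

The members through $z$ lie in $T$. They include an irreducible variety $Y'$ of dimension at least $(d-1)^2+d-s$. The annihilators of the members of $Y'$ are $(s-d)$-subspaces of the $(s-1)$-space $(T/\langle z\rangle)^*$. None of them contains the functional defining $H_0$. So Lemma 6 gives
$$(d-1)^2+d-s\le\dim Y'\le(s-d)(d-2).$$
This forces $s=2d-1$ and equality throughout. By the equality case of Lemma 6, $Y'=[\ell,T]$ for a $2$-space $\ell$. These members cover $T$, so $Z=T$.

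Thus all members of $Y$ lie in a hyperplane. Dually, they all contain a point. Comparing dimensions finishes the proof. ∎

**Lemma 10.** *Let $d=2h-1$ with $h\ge2$. Let $Y$ be an irreducible variety of pairwise intersecting $d$-spaces whose only constituent is $X=\{A:\dim(A\cap E_d)\ge h\}$. Then $Y=\{A:\dim(A\cap G)\ge h\}$ for a $d$-space $G$.*

*Proof.* For a general $(h-1)$-space $L$ we have $X\cap\{A\supseteq L\}=[L,L+E_d]$. By (K), $Y\cap\{A\supseteq L\}$ is nonempty, and each of its components has the single constituent $[E_{h-1},E_{d+h-1}]$.

By (K) again, a general $h$-space meets no member of such a component. So the union of its members has dimension at most $d+h-1$. Lemma 6, applied modulo $L$, shows that the component is $[L,E]$ with $\dim E=d+h-1$.

We obtain an irreducible family $\mathcal I$ of pairs $(L,E)$ with $[L,E]\subseteq Y$, in which a general $L$ occurs. Dually, there is an irreducible family $\mathcal J$ of pairs $(D,M)$ with $[D,M]\subseteq Y$, $\dim D=h$ and $\operatorname{codim}M=h-1$, in which a general $M$ occurs. On a dense open subset of $\mathcal I\times\mathcal J$ we have $L\cap D=0$ and $E+M=K^n$.

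Suppose that $D\not\subseteq E$ at a point of this subset. Then $\dim(D\cap E)\le h-1$, so a general $A\in[L,E]$ satisfies $A\cap D=0$ and $A+M=K^n$. Extend $D$ to a complement of $A\cap M$ in $M$. This is a member of $[D,M]$ that meets $A$ trivially, a contradiction.

Hence every $E$ contains the span $G$ of all the spaces $D$. The spaces $M$ form a family of dimension $(h-1)(2d-h+1)$, and those containing a given $D$ form a family of dimension $(h-1)d$. So the spaces $D$ form a family of dimension at least $h(d-h)$, and therefore $\dim G\ge d$.

Since $E\supseteq L+G$ for general $L$, we get $\dim G=d$ and $E=L+G$. The varieties $[L,L+G]$ for general $L$ have dense union in $\{A:\dim(A\cap G)\ge h\}$. That variety has the same dimension as $Y$, so it equals $Y$. ∎

### 5.2 The twisted Frobenius map

Use the Hermitian form $\sum x_iy_i^q$. For a subspace $A\subseteq K^n$, let $A^{(q)}$ be its image under coordinatewise $q$th powers. Let $\Phi(A)$ be the annihilator of $A^{(q)}$ under the standard bilinear form. Then $\Phi^2$ is the Frobenius map over $\mathbb F_{q^2}$.

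The map $\Phi$ acts on the variety $\mathrm{Fl}$ of complete flags. Its fixed points are the chambers of the polar space, extended by $U_{n-i}=U_i^\perp$, and the two notions of opposition agree. There are at least $q^{d(2d-1)}=q^{\dim\mathrm{Fl}}$ chambers.

In projective coordinates, $\Phi$ is the $q$th power map followed by a linear transformation. By Lang's theorem it is the $q$th power map in suitable coordinates. So the chambers in a subvariety of bounded degree and codimension $c$ have density $O(q^{-c})$.

Put $c_d=2d-1$ for $d\ge4$, and $c_3=4$.

**Proposition 11.** *Let $Y\subseteq\mathrm{Fl}$ be an irreducible $\Phi$-stable coclique of codimension at most $c_d$. Then its set of fixed points is $\mathcal P(P)$ or $\mathcal G(G)$ with $d\ge4$, or $\mathcal B(G)$ with $d\in\{3,5\}$.*

*Proof.* Since $Y\times Y$ is irreducible, there is an $a\le d$ with $U_a\cap U'_{n-a}\ne0$ for all $U,U'\in Y$. The image $Y'$ of $Y$ in $\mathrm{Fl}(a,n-a)$ is $\Phi$-stable and has codimension at most $c_d$. We identify $Y'$. In each case its codimension will be exactly $c_d$, so that $Y$ is its full preimage.

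**The case $a=1$.** Let $G$ be the span of the points $A$ occurring in $Y'$. It is defined over $\mathbb F_{q^2}$. The hyperplanes $B$ occurring in $Y'$ contain $G$, and their intersection is $\Phi(G)$. So $G$ is totally isotropic, and
$$\dim Y'\le2(\dim G-1)\le n-2 .$$
Since $\dim\mathrm{Fl}(1,n-1)=2n-3$, it follows that $d\ge4$, that $G$ is a generator, and that $Y'=\{A\subseteq G\subseteq B\}$. This gives $\mathcal G(G)$.

**An estimate for $a\ge2$.** Let $\omega^*$ be obtained by reversing $\omega$ and interchanging ones and threes. A field automorphism preserves Schubert coefficients, and taking annihilators sends $[X_\omega]$ to $[X_{\omega^*}]$. So if $X_\omega$ is a constituent of $Y'$, then so is $X_{\omega^*}$.

Apply Lemmas 5 and 7 to this pair. For some $j$, the word $\omega$ has more ones among its first $j$ letters than among its last $j$ letters. Let the ones be in positions $i_1<\dots<i_a$. Then $i_s+i_{a+1-s}\le n$ for some $s$, and by symmetry we may take $s\le(a+1)/2$.

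Put $\lambda_p=n-a+p-i_p$. Then $n-a\ge\lambda_1\ge\dots\ge\lambda_a\ge0$, and $|\lambda|:=\sum_p\lambda_p=N_{12}+N_{13}$. Moreover
$$\lambda_s+\lambda_{a+1-s}\ge n-a+1 ,$$
so in particular $\lambda_{a+1-s}\ge1$. There are three possibilities.

1. $s=1$. Then $|\lambda|\ge(n-a+1)+(a-2)\lambda_a\ge n-1$. For $a\ge3$, equality forces $\lambda=(n-a,1,\dots,1)$.
2. $2\le s\le a/2$. Then $\lambda_s\ge3$, and $|\lambda|\ge(n-a+1)+3(s-1)+(a-2s)\ge n$. This is impossible.
3. $a=2s-1$ with $s\ge2$. Then $\lambda_s\ge d+1-s$, so $|\lambda|\ge s(d+1-s)\ge n-2$. If $s\ge3$, then $|\lambda|\le n-1$ forces $a=d=5$ and $\lambda=(3,3,3,0,0)$.

In all cases $N_{12}+N_{13}\ge n-2$. The same bound for $\omega^*$ gives $N_{13}+N_{23}\ge n-2$.

**The case $2\le a<d$.** Since $N_{12}+N_{13}+N_{23}\le n-1$, we get $N_{12},N_{23}\le1$ and $N_{13}\ge n-3>a$. So there are two disjoint pairs of positions in which a one precedes a three. For each of these pairs, every letter two either follows the one or precedes the three. Hence $N_{12}+N_{23}\ge2(n-2a)\ge4$, a contradiction.

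**The case $a=d$.** By the estimate, the possible constituents are $[E_1,E_{n-1}]$ for $d\ge4$, and $\{A:\dim(A\cap E_d)\ge(d+1)/2\}$ for $d\in\{3,5\}$. For $d=5$ they cannot both occur, by Lemma 5, because
$$\langle e_1,e_5,e_6,e_7,e_8\rangle\cap\langle e_2,e_3,e_4,e_9,e_{10}\rangle=0 .$$

So Lemma 9 or Lemma 10 applies. The variety $Y'$ determines the pair $(P,H)$, respectively the space $G$. Stability under $\Phi$ therefore gives $\Phi(P)=H$ and $\Phi(H)=P$, respectively $\Phi(G)=G$. Thus $P$ is a point of the polar space, or $G$ is a generator. This gives $\mathcal P(P)$ or $\mathcal B(G)$. ∎

### 5.3 Conclusion

The sets in Proposition 11 are maximal. We use two standard facts about polar spaces. A subspace opposite to a member of a chamber extends to an opposite chamber. A totally isotropic subspace disjoint from a generator lies in a generator disjoint from it.

Now take a chamber $U$ outside one of these sets.

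- If $U\notin\mathcal P(P)$, then $P$ is disjoint from $U_d$.
- If $U\notin\mathcal G(G)$, then some point of $G$ is opposite to $U_1$.
- If $U\notin\mathcal B(G)$ and $d$ is odd, then $G$ has a subspace of dimension greater than $d/2$ disjoint from $U_d$.

In each case the two facts give a chamber of the set that is opposite to $U$.

Let $C$ be any maximal set of pairwise non-opposite chambers. Start with the components of $\widehat C$. Whenever one of them, say $Y$, is not $\Phi$-stable, replace it by the components of $Y\cap\Phi(Y)$. This keeps all fixed points and lowers the dimension. So $C$ is covered by a bounded number of irreducible $\Phi$-stable subvarieties of $\widehat C$, each of bounded degree.

If all of them have codimension greater than $c_d$, then $C$ has density $O(q^{-c_d-1})$. Otherwise $\widehat C$ contains one of the sets in Proposition 11, and $C$ equals that set because both are maximal.

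It remains to compare sizes. The sets $\mathcal P(P)$ and $\mathcal G(G)$ have density $1/(q^{2d-1}+1)$. There are $\prod_{i=1}^d(q^{2i-1}+1)$ generators, and $q^{i^2}\genfrac[]{0pt}{}{d}{i}_{q^2}$ of them meet $G$ in codimension $i$.

For $d=3$, the set $\mathcal B(G)$ therefore has density $(1+o(1))q^{-4}$, so it is largest. For $d=5$, it involves $q^{16}+O(q^{14})$ generators, whereas a point lies on more than $q^{16}+q^{15}$ generators. This proves (b).

For (a), take all chambers whose generator lies in the given family. They are pairwise non-opposite and have the same density as the family. No set $\mathcal G(G)$ arises in this way, so (a) follows from (b). ∎
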